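\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Folding points and persistent recurrence]
{Folding points, endpoints and persistent recurrence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Alvin, Anu\v{s}i\'c,
Bruin and \v{C}in\v{c}: the folding points of a core tent inverse limit space
coincide with its endpoints if and only if the critical point is persistently
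recurrent. The proof rests on the fact that two intervals containing the
critical point have nested images.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the work of Williams \cite{Wi}, a one-dimensional hyperbolic attractor looks
locally like a Cantor set of arcs. Inverse limits of tent maps are among the
simplest attractors where this picture breaks down, and the points at which it
does are known as \emph{folding points}. Among them are the \emph{endpoints},
the points for which the subcontinua containing them are totally ordered by
inclusion. We write $\F$ and $\E$ for these two sets.

Alvin, Anu\v{s}i\'c, Bruin and \v{C}in\v{c} \cite[Theorem~4.13]{AABC}
determined when the two notions agree. For a tent map whose critical point $c$
has an infinite orbit, the core inverse limit satisfies $\F=\E$ precisely when
$c$ is persistently recurrent. Alvin and \v{C}in\v{c} recently found that a
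lemma used in the original argument is not valid as stated, and they supplied
a corrected proof \cite[Theorem~3.9]{AlCi}. Both proofs depend on two earlier
theorems. The first, due to Raines \cite{Ra}, identifies $\F$ with the set of
backward orbits in $\omega(c)$. The second is Bruin's description of endpoints
through basic arcs and the kneading sequence \cite[Proposition~2]{Br}; it is
what allows one to assume that a non-endpoint lies, after a shift, in the
interior of a basic arc. A route without symbolic dynamics was found by
Anu\v{s}i\'c and \v{C}in\v{c} \cite{AnCi}. It applies to a large class of
locally eventually onto interval maps, and it goes through a study of zigzags
and a comparison of three notions of endpoint.

Our aim is to prove the theorem (Theorem~\ref{thm:main} below) directly from
the definitions, for every slope $s\in(1,2)$. The starting point is that the
images of two intervals containing $c$ have the same maximum, so one image
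contains the other. Lemma~\ref{lem:nested} is a quantitative form of this
remark, and it does the main work of both theorems quoted above. It gives the
harder half of Raines' theorem in a paragraph. It also leads to the criterion
\[
(\ldots,x_{-1},x_0)\in\E
\quad\Longleftrightarrow\quad
\liminf_{n\to\infty}s^n|x_{-n}-c|=0
\]
of Proposition~\ref{prop:end}. Monotonicity of a pull-back amounts to a lower
bound on the very same numbers $s^n|x_{-n}-c|$. This is a closed condition, so
the theorem follows by intersecting a decreasing sequence of compact sets. No
kneading theory, decomposition into basic arcs or limit of pull-back intervals
is needed.

Several ingredients have precedents. Nested projections are a classical way to
detect endpoints; see Barge and Martin \cite{BaMa}, and in particular Barge,
Brucks and Diamond \cite[Lemma~7]{BBD}, who treat continua with infinitely many
projections containing $c$. Our addition is to allow the projections to miss
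$c$ and to measure the resulting error. The endpoint criterion obtained in this
way is a metric counterpart of Bruin's. The arcs of Lemma~\ref{lem:arc} and the
product neighbourhoods built from them are standard, and appear for instance in
the work of Boyland, de Carvalho and Hall \cite{BdCH}. The approximation of
folding points by backward orbits through $c$ is also well known, see
\cite{BrSt}. Our compactness step takes the place of the diagonal argument
in \cite{AlCi}.

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:subcon}
contains two lemmas on subcontinua. In Section~\ref{sec:main} we apply them
first to folding points and then to endpoints, and we deduce the theorem.

\section{Preliminaries and notation}\label{sec:prel}

Fix $s\in(1,2)$ and let $T(t):=\min\{st,s(1-t)\}$ for $t\in[0,1]$. The map $T$
is $s$-Lipschitz. Put $c:=\frac12$ and $c_k:=T^k(c)$. Since $c_2=s(1-c_1)$, we
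have
\[
0<1-c_1<c_2<c<c_1<1 .
\]
Both the \emph{core} $[c_2,c_1]$ and the larger interval $[1-c_1,c_1]$ are
mapped onto the core. Throughout, $\eps$ stands for a positive number so small
that the $\eps$-neighbourhood of the core lies in $[1-c_1,1]$.

The \emph{core inverse limit space} is
\[
X':=\{x=(\ldots,x_{-1},x_0):\ x_{-n}\in[c_2,c_1],\
T(x_{-n-1})=x_{-n}\text{ for all }n\ge0\}
\]
with the product topology. It is compact and metrisable, each projection
$\pi_n(x):=x_{-n}$ maps it onto the core, and the shift
$\sigma(x):=(\ldots,x_0,T(x_0))$ is a homeomorphism of it. Let $\omega(c)$ be
the set of limit points of the sequence $(c_k)$, and put
\[
\Omega:=\{x\in X':\ x_{-n}\in\omega(c)\text{ for all }n\ge0\}.
\]
As $T(\omega(c))=\omega(c)$, every finite backward orbit in $\omega(c)$ extends
to a point of $\Omega$. The set $\Omega$ is non-empty and compact, and
$\sigma(\Omega)=\Omega$.

Call two sets \emph{nested} if one contains the other. A point $x\in X'$ is an
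\emph{endpoint} if any two subcontinua of $X'$ containing $x$ are nested. It is
a \emph{folding point} if it has no neighbourhood in $X'$ homeomorphic to
$Z\times\R$ with $Z$ compact and zero-dimensional. (Remark~\ref{rem:cantor}
deals with the variant in which $Z$ is a Cantor set.) The sets $\E$ and $\F$
are invariant under $\sigma^{\pm1}$. A point lying on an open arc is not an
endpoint, and therefore $\E\subset\F$.

Everything below is expressed through the inequality
\begin{equation}\label{eq:far}
s^n|x_{-n}-c|\ge\eps .
\end{equation}
Given $x\in X'$ and $\eps$, we write
\[
U_n:=(x_{-n}-\eps s^{-n},\ x_{-n}+\eps s^{-n}),\qquad n\ge0 .
\]
For $n\ge1$ we always have $T(U_n)\subset U_{n-1}$. Inequality \eqref{eq:far}
says that $c\notin U_n$, and in that case $T$ maps $U_n$ affinely onto
$U_{n-1}$.

\section{Subcontinua}\label{sec:subcon}

The first lemma shows that subcontinua through $x$ are nearly nested when the
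backward orbit $x$ comes very close to $c$.

\begin{lemma}\label{lem:nested}
Let $A$ and $B$ be subcontinua of $X'$ with a common point $x$.
\begin{itemize}
\item[(a)] For $0\le m<n$, one of the intervals $\pi_m(A)$, $\pi_m(B)$ lies in
the closed neighbourhood of radius $s^{n-m}|x_{-n}-c|$ of the other. In
particular, they are nested if $x_{-n}=c$.
\item[(b)] If $\pi_m(A)$ and $\pi_m(B)$ are nested for every $m$, then $A$ and
$B$ are nested.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $L$ be the closed interval between $x_{-n}$ and $c$. Then
$\pi_n(A)\cup L$ and $\pi_n(B)\cup L$ are closed intervals containing $c$.
Their images under $T$ are closed intervals with maximum $c_1$, so they are
nested; say the first lies in the second. Applying $T^{n-m-1}$ gives
\[
\pi_m(A)\subset\pi_m(B)\cup T^{n-m}(L).
\]
Every point of $T^{n-m}(L)$ is within $s^{n-m}|x_{-n}-c|$ of
$x_{-m}\in\pi_m(B)$.

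(b) One of the two inclusions, say $\pi_m(A)\subset\pi_m(B)$, holds for
infinitely many $m$. For these $m$, each $a\in A$ shares its coordinates
$a_{-m},\ldots,a_0$ with a point of $B$. Hence $A\subset\overline B=B$.
\end{proof}

The second lemma treats backward orbits that keep their distance from $c$.

\begin{lemma}\label{lem:arc}
If $x\in X'$ satisfies \eqref{eq:far} for all $n\ge1$, then $x$ lies on an open
arc $\Gamma\subset X'$ such that $\pi_n(\Gamma)=U_n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
All the maps $T:U_{n+1}\to U_n$ are homeomorphisms, so their inverse limit
$\Gamma$ is an open arc through $x$ with the stated projections. We check that
$\Gamma\subset X'$. Each $U_n$ lies in $[1-c_1,1]$ by our convention on $\eps$,
and also in the range of $T$, hence in $[1-c_1,c_1]$. Therefore
$U_n=T(U_{n+1})\subset[c_2,c_1]$.
\end{proof}

\section{Folding points and endpoints}\label{sec:main}

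\subsection{Folding points}
We begin by deriving Raines' characterisation from the two lemmas.

\begin{proposition}[Raines \cite{Ra}]\label{prop:fold}
$\F=\Omega$.
\end{proposition}

\begin{proof}
Let $x\in\Omega$. For each $k\ge1$ choose $j\ge1$ with
$|c_j-x_{-k}|<s^{-k}/k$, and then $y^k\in X'$ with $\pi_{k+j}(y^k)=c$. We have
$|\pi_m(y^k)-x_{-m}|<1/k$ for $m\le k$, so $y^k\to x$. Suppose that $h$ is a
homeomorphism from $Z\times\R$ onto a neighbourhood of $x=h(z,0)$. For large
$k$ we can write $y^k=h(z_k,t_k)$, where $(z_k,t_k)\to(z,0)$ and $|t_k|<1$. The
arcs
\[
A_k:=h(\{z_k\}\times[-1,t_k]),\qquad B_k:=h(\{z_k\}\times[t_k,1])
\]
meet at $y^k$, so $\pi_m(A_k)$ and $\pi_m(B_k)$ are nested for $m\le k$ by
Lemma~\ref{lem:nested}(a). These arcs converge in the Hausdorff metric to
$A:=h(\{z\}\times[-1,0])$ and $B:=h(\{z\}\times[0,1])$. Hence $\pi_m(A)$ and
$\pi_m(B)$ are nested for every $m$. By Lemma~\ref{lem:nested}(b), $A$ and $B$
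are nested, which is absurd. Thus $x\in\F$.

Now let $x\notin\Omega$, and put $P:=\overline{\{c_n:n\ge1\}}$. Since
$\bigcap_kT^k(P)=\omega(c)$, some coordinate of $x$ lies outside $P$. After a
shift we may assume that $\dist(x_0,P)\ge2\eps$ for some $\eps$. Let
$V:=[x_0-\eps/3,x_0+\eps/3]$. Every $y$ in the compact set $\pi_0^{-1}(V)$
satisfies
\[
s^n|y_{-n}-c|\ge|y_0-c_n|\ge\eps\qquad\text{for all }n\ge1 .
\]
In particular, the map
\[
\pi_0^{-1}(V)\to\{-1,1\}^{\N}\times V,\qquad
y\mapsto\big((\sgn(y_{-n}-c))_{n\ge1},\,y_0\big),
\]
is continuous. It is injective because $T$ is injective on each side of $c$,
so it is an embedding. By Lemma~\ref{lem:arc}, each $y\in\pi_0^{-1}(V)$ lies on
an arc along which all the signs are constant and whose $\pi_0$-image covers
$V$. So the image of the embedding is $Z\times V$ for a compact set
$Z\subset\{-1,1\}^{\N}$. Restricting to the interior of $V$ shows that
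$x\notin\F$.
\end{proof}

\begin{remark}\label{rem:cantor}
Our definition of $\F$ follows \cite{Ra}, whereas \cite{AABC} words it with $Z$
a Cantor set. For $s\ge\sqrt2$ this gives the same set $\F$, because the set
$Z\cong\pi_0^{-1}(x_0)$ just constructed has no isolated points. Indeed, the
fixed point $r=s/(s+1)$ then satisfies $c_3\le r$, so $T$ maps $[c_2,c_3]$ into
$[c_3,c_1]$. Each $y\in\pi_0^{-1}(x_0)$ therefore has infinitely many
coordinates in $[c_3,c_1)$, and every point of $[c_3,c_1)$ has two preimages in
the core. For $s<\sqrt2$ we have $r<c_3$, and $(\ldots,r,r)$ has a
neighbourhood which is a single arc. In that range the identity $\F=\Omega$,
which \cite{AABC} uses throughout, requires Raines' definition.
\end{remark}

\subsection{Endpoints}
The same two lemmas decide which points are endpoints.

\begin{proposition}\label{prop:end}
A point $x\in X'$ is an endpoint if and only if
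$\liminf_{n\to\infty}s^n|x_{-n}-c|=0$.
\end{proposition}

\begin{proof}
Suppose the lower limit is $0$, and let $A$ and $B$ be subcontinua containing
$x$. For fixed $m$, the radius in Lemma~\ref{lem:nested}(a) can be made
arbitrarily small, so the closed intervals $\pi_m(A)$ and $\pi_m(B)$ are
nested. By Lemma~\ref{lem:nested}(b), so are $A$ and $B$. Thus $x\in\E$.

If the lower limit is positive, then there are $m$ and $\eps$ such that
$\sigma^{-m}(x)$ satisfies \eqref{eq:far} for all $n\ge1$. By
Lemma~\ref{lem:arc} this point lies on an open arc, so $x\notin\E$.
\end{proof}

\subsection{Persistent recurrence}
This notion goes back to Blokh and Lyubich \cite{BlLy}. We use it in the same
form as \cite{AABC,AlCi}.

\begin{definition}\label{def:pers}
Let $(x_{-l},\ldots,x_0)$ be a backward orbit and $J_0\ni x_0$ an interval. The
\emph{pull-back} $J_0,\ldots,J_l$ is obtained by taking for $J_n$ the largest
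interval in $[0,1]$ with $x_{-n}\in J_n$ and $T(J_n)\subset J_{n-1}$. It is
\emph{monotone} if none of $J_1,\ldots,J_l$ has $c$ in its interior.

Suppose that $c$ is recurrent, that is, $c\in\omega(c)$. It is
\emph{reluctantly recurrent} if, for some $\eps$ and every $l$, there is a
backward orbit $(x_{-l},\ldots,x_0)$ in $\omega(c)$ along which the pull-back
of $(x_0-\eps,x_0+\eps)$ is monotone. If there is no such $\eps$, it is
\emph{persistently recurrent}.
\end{definition}

A monotone pull-back stays monotone when $J_0$ shrinks, so our convention that
$\eps$ is small does not affect this definition.

\begin{theorem}\label{thm:main}
Let $1<s<2$. The folding points of $X'$ coincide with its endpoints if and only
if $c$ is persistently recurrent.
\end{theorem}

\begin{proof}
Consider the compact sets
\[
K_l(\eps):=\{x\in\Omega:\ s^n|x_{-n}-c|\ge\eps\text{ for }1\le n\le l\},
\]
which decrease with $l$. A point $x\in\Omega$ belongs to $K_l(\eps)$ exactly
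when the pull-back of $J_0=U_0$ along $(x_{-l},\ldots,x_0)$ is monotone.
Indeed, we always have $U_n\subset J_n$, so monotonicity gives $c\notin U_n$
for $1\le n\le l$. Conversely, if $c\notin U_n$ for these $n$, then $T$ maps
$U_n$ onto $U_{n-1}$ and $\partial U_n$ onto $\partial U_{n-1}$. By induction
$J_n=U_n$, and the pull-back is monotone.

It follows that $c$ fails to be persistently recurrent if and only if, for some
$\eps$, all the sets $K_l(\eps)$ are non-empty. For recurrent $c$ this is
Definition~\ref{def:pers}. For non-recurrent $c$ both statements are true,
since $K_l(\eps)=\Omega$ whenever $\eps\le\dist(c,\omega(c))$.

By compactness, the sets $K_l(\eps)$, $l\ge1$, are all non-empty if and only if
they have a common point. So $c$ fails to be persistently recurrent if and only
if
\[
\inf_{n\ge1}s^n|x_{-n}-c|>0\qquad\text{for some }x\in\Omega .
\]
We may replace $\inf$ by $\liminf$ in this condition, because $\Omega$ is
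invariant under $\sigma^{-1}$. By Propositions~\ref{prop:fold}
and~\ref{prop:end}, it then says that $\F\setminus\E\neq\emptyset$. Since
$\E\subset\F$, the theorem follows.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} covers every tent map allowed in
\cite[Theorem~4.13]{AABC}, where the standing assumption of an infinite
critical orbit rules out $s=2$. That slope is a true exception, as noted in
\cite{AnCi}: the critical point is not recurrent, but the only folding point
$(\ldots,0,0)$ is an endpoint.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AABC} L.~Alvin, A.~Anu\v{s}i\'c, H.~Bruin, J.~\v{C}in\v{c},
\emph{Folding points of unimodal inverse limit spaces},
Nonlinearity \textbf{33} (2020), 224--248; arXiv:1902.00188.

\bibitem{AlCi} L.~Alvin, J.~\v{C}in\v{c},
\emph{Recurrence, symbolic dynamics, and wild attractors for unimodal maps},
Preprint 2026, arXiv:2606.02308.

\bibitem{AnCi} A.~Anu\v{s}i\'c, J.~\v{C}in\v{c},
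\emph{Inhomogeneities in chainable continua} (with an appendix by H.~Bruin),
Fund.\ Math.\ \textbf{254} (2021), 69--98; arXiv:2002.07286.

\bibitem{BBD} M.~Barge, K.~Brucks, B.~Diamond,
\emph{Self-similarity in inverse limit spaces of the tent family},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{124} (1996), 3563--3570.

\bibitem{BaMa} M.~Barge, J.~Martin,
\emph{Endpoints of inverse limit spaces and dynamics},
in: Continua (Cincinnati, OH, 1994), Lecture Notes in Pure and Appl.\ Math.\
\textbf{170}, Dekker, New York, 1995, 165--182.

\bibitem{BlLy} A.~Blokh, M.~Lyubich,
\emph{Measurable dynamics of $S$-unimodal maps of the interval},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{24} (1991), 545--573.

\bibitem{BdCH} P.~Boyland, A.~de Carvalho, T.~Hall,
\emph{Typical path components in tent map inverse limits},
Fund.\ Math.\ \textbf{250} (2020), 301--318; arXiv:1712.00739.

\bibitem{Br} H.~Bruin,
\emph{Planar embeddings of inverse limit spaces of unimodal maps},
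Topology Appl.\ \textbf{96} (1999), 191--208.

\bibitem{BrSt} H.~Bruin, S.~\v{S}timac,
\emph{On isotopy and unimodal inverse limit spaces},
arXiv:1010.3535.

\bibitem{Ra} B.~Raines,
\emph{Inhomogeneities in non-hyperbolic one-dimensional invariant sets},
Fund.\ Math.\ \textbf{182} (2004), 241--268.

\bibitem{Wi} R.~F.~Williams,
\emph{One-dimensional non-wandering sets},
Topology \textbf{6} (1967), 473--487.

\end{thebibliography}
\end{document}
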